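# Multi-label roof duality and flows for $k$-submodular functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Consider a function $f$ given as a sum of $k$-submodular terms. Such sums are the multi-label counterpart of the bisubmodular relaxations that generalize roof duality. Apart from special families of terms, the only known way to minimize them in polynomial time has been general linear programming. We show that flow techniques suffice for arbitrary terms and any number of labels.

We prove three results. First, a sum of low-order integer terms of total size $m$ can be minimized by an augmenting path algorithm in $O(m^2\log(mU))$ time for fixed $k$, where $U$ bounds the values. Second, a sum of terms of any order can be minimized by $4m+2$ minimizations of *bisubmodular* functions. This gives a combinatorial strongly polynomial algorithm whenever each term can be minimized on its own together with unary terms. Third, we prove a maxflow–mincut theorem with half-integral flows for all sums of integer terms.

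## 1 Introduction

Let $V$ be a finite set of nodes and $D=\{0,1,\ldots,k\}$, where $k\ge2$. Label $0$ stands for "undecided". Define commutative operations $\sqcap,\sqcup$ on $D$ by

$$a\sqcap a=a\sqcup a=a,\qquad a\sqcap0=0,\quad a\sqcup0=a,\qquad a\sqcap b=a\sqcup b=0\ \text{ for distinct } a,b\ne0,$$

and apply them to labelings component-wise. We write $x\le y$ if $x\sqcap y=x$.

**Definition 1.** *Function $f:D^V\to\mathbb R$ is called* $k$-submodular *if*

$$f(x\sqcap y)+f(x\sqcup y)\le f(x)+f(y)\qquad\forall\,x,y\in D^V.\tag{1}$$

For $k=2$ these are the *bisubmodular* functions, whose labels we also write as $\{-1,0,1\}$. Kolmogorov [15] proved that they correspond exactly to the totally half-integral relaxations of pseudo-boolean functions, and so generalize roof duality. Relaxations that arise in practice have the form

$$f(x)=\sum_{t\in T}f_t(x_{C_t}),\tag{2}$$

where each $C_t\subseteq V$ is small. The paper [15] ends with the conjecture that such sums can be minimized by maxflow-like techniques, as sums of submodular terms can [17].

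The goal of this paper is to obtain such techniques for every $k$. Throughout, each term $f_t$ is $k$-submodular with $f_t(\mathbf 0)=0$, each $C_t$ is nonempty, and each node lies in some $C_t$. We denote

$$m=\sum_t|C_t|,\qquad r=\max_t|C_t|,\qquad U=2+\max_{t,x}|f_t(x)|.$$

**Theorem 2.** *Let $r$ be a constant and let the terms be integer-valued. Then (2) can be minimized by a deterministic augmenting path algorithm in $O(k^r m^2\log(mU))$ time.*

The next theorem allows real values and terms of any order. Call a term *minimizable* if we are given a routine that fixes any chosen subset of its variables and minimizes, over the others, the term plus given unary $k$-submodular functions. Terms of bounded order are minimizable by enumeration.

**Theorem 3.** *A sum (2) of minimizable terms can be minimized by $4m+2$ minimizations of bisubmodular functions of at most $m$ variables. The resulting algorithm is combinatorial. It uses a number of arithmetic operations, term evaluations and calls to the routines that is polynomial in $m$ and $k$.*

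The last result is a min–max theorem in which the numbers $y_{t,i}(a)$ play the role of flows.

**Theorem 4.** *If the terms are integer-valued, then there are functions $y_{t,i}:D\to\frac12\mathbb Z$ $(t\in T,\ i\in C_t)$ with $y_{t,i}(0)=0$ such that*

$$\sum_{i\in C_t}y_{t,i}(x_i)\le f_t(x)\quad\forall\,t,x,\qquad\qquad \min f=\sum_{i\in V}\ \min_{a\in D}\sum_{t:\,i\in C_t}y_{t,i}(a).$$

*Thus the dual of the basic LP relaxation has a half-integral optimal solution.*

The case $k\ge3$ poses a difficulty that is absent for $k=2$. A flow algorithm subtracts unary functions from the terms. For $k\ge3$ the only unary functions that satisfy (1) with equality are the constants, so the residual terms need not be $k$-submodular.

We get around this geometrically. Every occurrence of a variable receives its own position on a star with $k$ long legs, and consecutive occurrences may drift up to distance $2$ apart. Flow passes between them only when the distance is exactly $2$. At most one of the two is then at the branching point, so the flow is described by a single number. Section 2 develops this relaxation, and section 3 shows that its local problems are bisubmodular. Sections 4 and 5 prove the theorems.

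### 1.1 Applications

In MAP-MRF inference, a minimizer of a $k$-submodular relaxation gives a partial labeling that extends to an optimal one [5, 14, 15]. Theorem 2 computes it for arbitrary low-order terms. The case $k=2$ proves the conjecture of [15].

The same relaxations drive parameterized branching algorithms for Multiway Cut, Unique Label Cover and related problems [14]. For general terms these algorithms solve a linear program at each branching node, which Theorem 2 replaces by augmenting paths. The steepest descent method for strongly tree-submodular functions [16] also needs $k$-submodular minimization once the tree is not binary.

Theorem 3 allows terms of unbounded order. An example is $g(\{i:x_i\ne0\})$ for a monotone submodular function $g$ given by an oracle.

### 1.2 Related work

**Linear programming** Huber and Kolmogorov [10] introduced $k$-submodular functions under this name. Thapper and Živný [20] proved that the basic LP relaxation minimizes sums of low-order terms. For fixed $k$ and $r$, general solvers need about $m^{2.38}$ time, up to logarithmic factors [3]. We know of no earlier polynomial algorithm for general sums that avoids linear programming.

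For terms of unbounded order, separation for the dual LP amounts to minimizing a term plus *arbitrary* unary functions. That task includes Multiway Cut. Theorem 3 requires only $k$-submodular unary functions.

**Flow algorithms** Sums of low-order submodular terms are minimized by scaling in [17] and, faster, by maxflow computations in [2]. General bisubmodular functions have combinatorial algorithms [4, 18], and the one of McCormick and Fujishige [18] is strongly polynomial.

For $k\ge3$, flow algorithms are known for relaxations of the Potts model [5], for binary basic terms [14] and for relaxations of 0/1/all constraints [13]. They are also known for node-capacitated multiflows [7, 9], whose half-integrality [19] is a model for Theorem 4. Not every $k$-submodular term has a network representation of the usual kind [11].

**Techniques** The closest earlier work is Hirai's dual descent algorithm for node-capacitated multiflows [7]. It gives the edges positive lengths, places potentials on a tree, and finds each descent step by a submodular flow computation. We borrow this idea, together with the use of the bipartition of the tree [6, 8]. The new part is an optimality certificate for arbitrary terms that survives passage through the branching point (Lemmas 7 and 9). It yields the bound on the number of steps and permits capacity scaling. The rounding of terms in section 5 follows Iwata [12], and Appendix A adapts standard exchange arguments for bisubmodular polyhedra [1, 4].

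## 2 A relaxation on the star

Let $S$ be the tree formed by a *centre* and $k$ infinite paths, called *legs* $1,\ldots,k$. The *height* of a vertex is its distance from the centre. Its *label* is the number of its leg, or $0$ for the centre. Put $R=2m$.

**Configurations** A *port* is a pair $(t,i)$ with $i\in C_t$. For each node $i$, order its ports and join consecutive ones by *links*. There are fewer than $m$ links, and each joins two different terms.

A *configuration* $z$ places every port at a vertex of $S$. For an integer $\theta\ge1$, the *level* $z_t^\theta\in D^{C_t}$ gives to $i$ the label of port $(t,i)$ if that port has height at least $\theta$, and $0$ otherwise. Define

$$F_t(z)=\sum_{\theta\ge1}f_t(z_t^\theta),\qquad F(z)=\sum_tF_t(z).$$

A configuration is *feasible* if all heights are at most $R$ and the ends of each link are at distance at most $2$. A link is *taut* if this distance equals $2$.

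In a *move* $u$ of parity $p\in\{0,1\}$, each port whose height has parity $p$ either stays or steps to an adjacent vertex. All other ports stay. We denote the result by $z+u$.

**Ropes** A *rope* $e$ is attached to a port and points to a vertex adjacent to the position of that port. There are three kinds.

- Each end of a taut link carries a *link rope*, pointing to the midpoint of the link. The two ropes $e,e'$ of a link are *partners*.
- Each port of height $R$ carries a *wall*, pointing inward.
- A port may carry *anchors*. An anchor has a fixed leg, and points along the path from the port to infinity in that leg.

Put $\sigma_e(u)=1$ if the port of $e$ steps to the vertex to which $e$ points. Put $\sigma_e(u)=0$ if it stays, and $\sigma_e(u)=-1$ otherwise.

A move changes the length of a taut link to $2-\sigma_e(u)-\sigma_{e'}(u)$. A link that is not taut cannot become longer than $2$, because at most one end moves when its length is $1$. Hence a move from a feasible configuration is *feasible*, meaning that $z+u$ is feasible, if and only if

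$$\sigma_e(u)+\sigma_{e'}(u)\ge0\ \text{ for all partners},\qquad \sigma_e(u)\ge0\ \text{ for all walls}.\tag{3}$$

**Definition 5.** *A* state *consists of a feasible configuration $z$, a set of anchors, and* tensions *$s_e\ge0$ for all ropes. Partners must have equal tensions, and every term $t$ must satisfy*

$$F_t(z+u)-F_t(z)\ \ge\ \sum_{e\text{ at ports of }t}s_e\,\sigma_e(u)\tag{4}$$

*for every move $u$, feasible or not.*

Both algorithms work by removing the anchors. The following lemma will be used several times.

**Lemma 6.** *Let $\mathbf 0=w^0\le\ldots\le w^\ell$ be labelings in $D^C$, and let $h:D^C\to\mathbb R\cup\{+\infty\}$ satisfy*

$$h(w^j)=0,\qquad h(x\sqcap w^j)+h(x\sqcup w^j)\le h(x)\qquad\forall\,x,j.$$

*Suppose that $h(x)\ge0$ whenever $x\ge w^\ell$, or $w^{j-1}\le x\le w^j$ for some $j$. Then $h\ge0$ everywhere.*

*Proof.* If $x\le w^j$, then $x\sqcap w^{j-1}\le w^{j-1}\le x\sqcup w^{j-1}\le w^j$. By induction on $j$, we get $h(x)\ge0$ for all $x\le w:=w^\ell$. For an arbitrary $x$ put $x'=x\sqcup w$. Then $x'\sqcup w\ge w$, and

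$$h(x)\ge h(x\sqcap w)+h(x'\sqcap w)+h(x'\sqcup w)\ge0.\qquad\square$$

**Tensions as flows** For $a\ne0$ define $\chi_a:D\to\{-1,0,1\}$ by $\chi_a(a)=1$, $\chi_a(0)=0$, and $\chi_a(b)=-1$ for all other $b$. A rope $e$ *contributes*

- $s_e\chi_a$ if its port is at the centre and it points into leg $a$;
- $s_e\chi_a$ if its port is on leg $a$ and it points outward;
- $-s_e\chi_a$ if its port is on leg $a$ and it points inward.

Let $y_{t,i}$ be the sum of the contributions at port $(t,i)$, and put

$$h_t(x)=f_t(x)-\sum_{i\in C_t}y_{t,i}(x_i).$$

A step of one port changes one coordinate of one level. It changes the value of $y_{t,i}$ on that level by the sum of $s_e\sigma_e(u)$ over the ropes at the port. Therefore (4) is equivalent to

$$\sum_\theta h_t\big((z+u)_t^\theta\big)\ \ge\ \sum_\theta h_t(z_t^\theta).\tag{5}$$

**Lemma 7.** *For a term $t$ the following conditions are equivalent:*

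*(a) inequality (4) holds for all moves;*

*(b) $h_t$ vanishes on all levels of $z$, and $h_t(x)\ge0$ for every $x$ that agrees with $z_t^1$ wherever both are nonzero;*

*(c) $h_t$ vanishes on all levels of $z$, and $h_t\ge0$ everywhere.*

*Proof.* Clearly (c) implies (b), and it implies (a) by (5).

The levels form a chain from $\mathbf 0$ to $z_t^1$. If port $(t,i)$ is on leg $a$, then $y_{t,i}$ is a multiple of $\chi_a$, so $y_{t,i}(a)+y_{t,i}(b)=0$ for $b\notin\{0,a\}$. It follows that $\sum_iy_{t,i}$ satisfies (1) with equality whenever one of the two labelings is a level. Hence $h_t$ satisfies (1) for such pairs, and Lemma 6 shows that (b) implies (c).

Now assume (a), and let $\theta\ge1$. Moving a subset of the ports of height $\theta$ outward changes only level $\theta+1$. It can turn this level into any $x$ with $z_t^{\theta+1}\le x\le z_t^\theta$, so $h_t(x)\ge h_t(z_t^{\theta+1})$ for all such $x$. Moving all of these ports inward gives $h_t(z_t^{\theta+1})\ge h_t(z_t^\theta)$. Thus $h_t$ has the same value on all levels, and this value is $h_t(\mathbf 0)=0$. Moving the ports at the centre gives $h_t(x)\ge0$ for $x\ge z_t^1$. Lemma 6 now yields (c). $\square$

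**Lemma 8** (Rounding). *From a feasible configuration $z$ one can compute in $O(m)$ time a labeling $x\in D^V$ with the following properties.*

*(a) If there is a state at $z$ whose anchors have total tension $A$, then $f(x)\le\min f+2A$.*

*(b) If $A=0$, then $f(x)=\sum_i\min_aY_i(a)$, where $Y_i=\sum_ty_{t,i}$.*

*Proof.* A link *crosses* $\theta$ if exactly one of its ends has height at least $\theta$. Each link crosses at most two values, so some $\theta\in\{2,\ldots,R\}$ is crossed by no link. Two linked ports of height at least $2$ lie on the same leg. Hence there is a labeling $x$ with $x_{C_t}=z_t^\theta$ for all $t$. By Lemma 7, $f(x')\ge\sum_iY_i(x'_i)$ for all $x'$, with equality for $x'=x$.

Consider the contributions to $Y_i$. Those of two partners cancel, unless the ends of their link have height $1$ on different legs $a,b$. In that case $x_i=0$, and their sum $-s_e(\chi_a+\chi_b)$ is nonnegative and vanishes at $0$. A wall contributes $-s_e\chi_{x_i}$. So the total contribution of links and walls attains its minimum at $x_i$. An anchor contributes at most its tension in absolute value. Both claims follow. $\square$

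Call a feasible move *tight* if it satisfies (4) with equality for all terms, and satisfies (3) with equality for all links and walls of positive tension.

**Lemma 9** (Carrying tensions along). *Make a tight move from a state. Keep the anchors, keep the tensions of all ropes of positive tension, and give tension $0$ to the remaining ropes. The result is a state.*

*Proof.* Links of positive tension stay taut, and ports with a wall of positive tension do not move. Let a rope of positive tension have a port that steps from $\alpha$ to $\beta$. Then the rope points back to $\alpha$ after the move if and only if it did not point to $\beta$ before. For anchors this is a property of paths in a tree. For link ropes it follows from $\sigma_e+\sigma_{e'}=0$, which also shows that the rope of a stationary port keeps its direction.

Let $y'$ and $h'$ be the functions after the move. There are three cases for a port.

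1. It stays, or it moves without touching the centre. Then $y'_{t,i}=y_{t,i}$.
2. It steps from leg $a$ to the centre. An outward rope keeps its contribution. An inward rope now points into a leg $b\ne a$, so $-s_e\chi_a$ becomes $s_e\chi_b$. Since $\chi_b\le-\chi_a$, we get $y'_{t,i}\le y_{t,i}$.
3. It steps from the centre to leg $b$. A rope that pointed into leg $b$ keeps its contribution. For any other rope, $s_e\chi_a$ becomes $-s_e\chi_b$. So $y'_{t,i}$ and $y_{t,i}$ agree on $\{0,b\}$.

By Lemma 7(c) and equality in (5), $h_t$ vanishes on all levels of $z+u$. The three cases show that $h'_t=h_t$ on these levels. They also show that $h'_t(x)\ge h_t(x)\ge0$ whenever $x$ agrees with $(z+u)_t^1$ wherever both are nonzero. So Lemma 7(b) holds after the move. $\square$

We shall designate some anchors as *active*, and delete an anchor when its tension reaches $0$. A move of parity $p$ is *admissible* if it is tight and $\sigma_e(u)=-1$ for every active anchor $e$ on a port of parity $p$.

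**Lemma 10.** *Start from any state and perform steps $j=0,1,\ldots,2R+1$. In step $j$, first change the state without changing $z$ or creating an active anchor. Then make an admissible move of parity $j \bmod 2$. After the last step no active anchor remains.*

*Proof.* Suppose that an active anchor with leg $a$ survives. In step $0$ its port moves if and only if its height is even. So its height is odd at the start of step $1$, and from then on the port moves in every step. Each of these $2R+1$ moves increases its distance from the vertex of height $R+1$ on leg $a$. This distance always lies between $1$ and $2R+1$, a contradiction. $\square$

## 3 Local moves and bisubmodularity

Fix a feasible configuration $z$ and a parity $p$. Each port of parity $p$ has the option $0$ (stay) and one further option for each adjacent vertex. Thus $\sqcap$ and $\sqcup$ are defined on moves, and we call a function of moves $k$-submodular if it satisfies (1).

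We use the following observation from [15]. If $\psi$ is submodular on the subsets of a set $B$, then

$$(O,I)\mapsto\psi(O)+\psi(B\setminus I)\qquad(O,I\subseteq B\text{ disjoint})\tag{6}$$

is bisubmodular. To see this, apply submodularity to $O,O'$, then to $B\setminus I,B\setminus I'$, and finally to $O\cup O'$ and $B\setminus(I\cup I')$.

**Lemma 11.** *(a) The functions $u\mapsto F_t(z+u)-F_t(z)$ and $u\mapsto-\sigma_e(u)$ are $k$-submodular.*

*(b) Let $g$ be a $k$-submodular function of moves with $g(\mathbf 0)=0$. Let $E$ be a set of ropes, and let $0<M\le\infty$. Then*

$$\varphi(v)=\min_u\Big\{g(u)+M\sum_{e\in E}\big(v_e-\sigma_e(u)\big)_+\Big\},\qquad v\in\{-1,0,1\}^E,\tag{7}$$

*is bisubmodular, with the convention $\infty\cdot0=0$. Its polyhedron $P(\varphi)=\{s\in\mathbb R^E: s\cdot v\le\varphi(v)\ \forall v\}$ equals*

$$\{s\in\mathbb R^E:\ 0\le s_e\le M\ \ \forall e,\quad s\cdot\sigma(u)\le g(u)\ \ \forall u\}.\tag{8}$$

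*Proof.* (a) Ports of height $\theta\ge1$ affect only levels $\theta$ and $\theta+1$, and ports at the centre affect only level $1$. Different heights of the same parity therefore affect different levels, and can be treated separately.

For the centre, the function is a restriction of $f_t$, up to a constant. For height $\theta\ge1$, let $B$ be the set of ports of $t$ at that height. Let $\psi(O)$ be the value of $f_t$ on $z_t^{\theta+1}$ extended by the labels of the ports in $O$. This $\psi$ is submodular. If the ports in $O$ move outward and those in $I$ move inward, then the change of $F_t$ is (6) up to a constant.

Next, inspection gives

$$\sigma_e(u\sqcap u')\ge\sigma_e(u)\sqcap\sigma_e(u'),\qquad\sigma_e(u\sqcup u')\ge\sigma_e(u)\sqcup\sigma_e(u').\tag{9}$$

Indeed, both are equalities unless $u,u'$ take two different steps with $\sigma_e=-1$, in which case they read $0\ge-1$. Adding them proves the claim for $-\sigma_e$.

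(b) The function $(v,\sigma)\mapsto(v-\sigma)_+$ on $\{-1,0,1\}^2$ is bisubmodular. It has the form (6), where $\psi$ is the indicator of containing the first element but not the second. It is also nonincreasing in $\sigma$. By (9), the expression minimized in (7) satisfies (1) jointly in $(v,u)$. Applying this to minimizers for $v$ and $v'$ proves that $\varphi$ is bisubmodular. The case $M=\infty$ follows by taking a limit.

If $s$ belongs to (8), then $s\cdot v\le s\cdot\sigma(u)+M\sum_e(v_e-\sigma_e(u))_+$ for all $u$ and $v$, so $s\in P(\varphi)$. Conversely, the constraints in (8) follow from $s\in P(\varphi)$ by taking $v=\sigma(u)$, and by taking $v=\pm\mathbf 1_e$ with $u=\mathbf 0$. $\square$

The next lemma is the augmenting path step. For each term $t$, let $g_t$ be a $k$-submodular function of the moves of its ports, with $g_t(\mathbf 0)=0$. Let $E_t$ be a set of ropes on its ports of parity $p$, such that $\bigcup_tE_t$ contains the partner of each of its link ropes. Let $\varphi_t$ be given by (7) with $M=\infty$. Call a tension vector *valid* if its restriction to each $E_t$ lies in $P(\varphi_t)$, and *balanced* if partners have equal tensions.

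**Lemma 12** (Augment or move). *Let $s$ be valid and balanced, with positive tension on all anchors. Let $\varepsilon>0$ be a lower bound on all positive slacks $\varphi_t(v)-s\cdot v$. Then one of the following exists.*

*(A) A valid balanced vector in which no anchor has gained tension, and the total tension of the anchors is smaller by at least $\varepsilon$.*

*(B) Partners $e,e'$ and two vectors $s^+,s^-$ that are as in (A), except that $s^\pm_e-s^\pm_{e'}=\pm\varepsilon$.*

*(C) A move $u$ with $g_t(u)=\sum_{e\in E_t}s_e\sigma_e(u)$ for all $t$, and with $\sigma_e(u)=-1$ for all anchors. It satisfies (3) for the given links and walls, with equality for those of positive tension.*

*In (A) and (B) all tensions change by multiples of $\varepsilon$. If $r$ and the sizes $|E_t|$ are bounded, then the outcome can be found in $O(k^rm)$ time.*

A proof is given in Appendix A. For integer data we take $\varepsilon=1$. Our first use of the lemma is to create states.

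**Lemma 13.** *Let $g$ be a $k$-submodular function of the moves of parity $p$ of one term, with $g(\mathbf 0)=0$ and $g\ge-c$. Attach to each of its ports of parity $p$ two anchors that point to different vertices. Then these anchors have tensions $s\ge0$ of total at most $c$ such that $g(u)\ge s\cdot\sigma(u)$ for all $u$. If $g$ is integer-valued, then $s$ can be taken integral.*

*Proof.* Form $\varphi$ by (7) with a positive integer $M\ge c$. Every port that moves has $\sigma_e=-1$ for one of its anchors, so $\varphi(\mathbf 0)=0$.

Take a chain from $\mathbf 0$ to $(1,\ldots,1)$ that changes one coordinate at a time. Let $s$ be the vector with $s\cdot v=\varphi(v)$ on this chain. Lemma 6 gives $s\in P(\varphi)$, and $s$ is integral if $g$ is. By (8), the required inequalities have a nonnegative solution.

Choose a solution of minimum total, among integral solutions if $g$ is integer-valued. Delete the anchors of tension $0$ and apply Lemma 12. There are no links, and (A) contradicts minimality. So (C) gives a move $u$ with $-\sum_es_e=g(u)\ge-c$. $\square$

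## 4 Reduction to bisubmodular minimization

This section proves Theorems 3 and 4. The algorithm is as follows.

1. Place all ports at the centre.
2. For $j=0,\ldots,4m+1$, make a feasible move of parity $j\bmod2$ that minimizes $F(z+u)$.
3. Return the labeling of Lemma 8.

**Correctness** We maintain a state at the current configuration, in which all anchors are active. It is used only in the analysis. Lemma 13 provides the initial state.

At step $j$, consider the states at $z$ in which no anchor has more tension than it has now. Choose one that minimizes the total tension $A$ of the anchors on ports of parity $j\bmod 2$. This minimum is attained, since it is the value of a bounded linear program.

Apply Lemma 12 with $g_t(u)=F_t(z+u)-F_t(z)$ and all ropes of this parity. Outcome (A) contradicts minimality. So does (B), by considering $\frac12(s^++s^-)$. Hence (C) holds, and it gives a feasible move that changes $F$ by exactly $-A$.

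On the other hand, (3) and (4) show that every feasible move $u$ of this parity satisfies

$$F(z+u)-F(z)\ \ge\ \sum_es_e\sigma_e(u)\ \ge\ -A.$$

The move chosen by the algorithm therefore attains equality in both places, which means that it is admissible. By Lemma 9 we can carry the state along. By Lemma 10, no anchors remain after $2R+2=4m+2$ steps. Lemma 8 shows that the output minimizes $f$.

**Finding the move** Define $\varphi_t$ by (7), using $g(u)=F_t(z+u)-F_t(z)$, the link ropes and walls of $t$ of the current parity, and

$$M=1+F(z)-(R+1)\sum_t\min f_t.$$

Introduce a variable in $\{-1,0,1\}$ for each taut link of the current parity. Substitute it for the argument of one rope of the link, and substitute its negative for the argument of the partner. Substitute $0$ for the arguments of walls. Then $\Phi=\sum_t\varphi_t$ is a finite bisubmodular function of fewer than $m$ variables.

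For a link, $\min_v\{(v-\sigma_e)_++(-v-\sigma_{e'})_+\}$ is $0$ if $\sigma_e+\sigma_{e'}\ge0$, and is at least $1$ otherwise. So $\min\Phi$ is the minimum over all moves of $F(z+u)-F(z)$ plus a penalty. The penalty is $0$ for feasible moves and at least $M$ for the others. No move decreases $F$ by more than $M-1$. Therefore the moves that attain (7) at a minimizer of $\Phi$ together form a best feasible move.

It remains to evaluate $\varphi_t(v)$. As in Lemma 11, the minimization in (7) splits by heights. For each positive height it is a bisubmodular minimization that uses only values of $f_t$. For the centre it is one call to the routine for $f_t$, since the penalties are unary and $k$-submodular. Using [18] for all bisubmodular minimizations proves Theorem 3. $\square$

**Half-integrality** The argument above shows that, for any sum (2), some configuration carries a state without anchors. Theorem 4 follows from Lemmas 7(c) and 8(b), together with the next lemma, which is proved in Appendix B.

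**Lemma 16.** *Suppose that the terms are integer-valued and that $z$ carries a state without anchors. Then it carries one with half-integral tensions.*

## 5 An augmenting path algorithm

We now prove Theorem 2. The algorithm keeps the state explicitly and uses capacity scaling. Constants hidden in $O(\cdot)$ may depend on $r$.

**Scaled terms** Let $|x|$ denote the number of nonzero coordinates of $x$, and let $q(n)=n(4r-n)$. For $\Delta>0$ define

$$f_t^\Delta(x)=\lfloor f_t(x)/\Delta\rfloor+q(|x|).$$

**Lemma 14.** *Function $f_t^\Delta$ is $k$-submodular.*

*Proof.* If $x$ and $y$ are comparable, then (1) is an equality. Otherwise put $\alpha=|x|$, $\beta=|y|$ and $\gamma=|x\sqcap y|$. Then $\gamma<\min\{\alpha,\beta\}$ and $|x\sqcup y|\le\alpha+\beta-\gamma\le2r$. Since $q$ is increasing on $[0,2r]$, it satisfies (1) with slack at least

$$q(\alpha)+q(\beta)-q(\gamma)-q(\alpha+\beta-\gamma)=2(\alpha-\gamma)(\beta-\gamma)\ge2.$$

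The rounded function violates (1) by at most $1$. $\square$

The algorithm runs in phases. It starts with $\Delta=2^{\lceil\log_2U\rceil}$, halves $\Delta$ after each phase, and stops after the first phase with $\Delta<1/(m(3r^2+3))$. There are $O(\log(mU))$ phases.

Within a phase we keep a state for the terms $f_t^\Delta$, with integer tensions. Each port has at most two active anchors. It also has at most one *passive* anchor, of tension $1$. Passive anchors absorb the parity errors caused by outcome (B).

**Starting a phase** In the first phase all ports are at the centre, and there are no ropes of positive tension. In a later phase we keep the configuration, delete the passive anchors, and double all other tensions. The previous phase has left no active anchors.

For each term and each parity, consider the difference $g(u)$ between the two sides of (4) for the new function $f_t^\Delta$. It is integer-valued, and it is $k$-submodular by Lemma 11(a). Moreover, $g\ge-c$ for a constant $c$ that depends only on $r$. In the first phase this holds because $f_t^\Delta$ is bounded. In later phases it follows from three facts:

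- $|f_t^\Delta-2f_t^{2\Delta}|\le3r^2+1$;
- a move changes at most $r$ levels of a term;
- at most $r$ passive anchors were deleted from the term.

By Lemma 13, we can restore (4) with active anchors of total tension at most $c$ for each term and parity. We find their tensions by enumeration. The total tension of all active anchors is then $O(m)$.

**Running a phase** We perform steps $j=0,\ldots,2R+1$. In step $j$ we repeatedly apply Lemma 12 with $\varepsilon=1$. The set $E_t$ consists of the link ropes, walls and active anchors of $t$ on ports of parity $j\bmod2$, and

$$g_t(u)=F_t(z+u)-F_t(z)-\sum_{e\text{ passive at }t}s_e\sigma_e(u),$$

where $F_t$ is built from $f_t^\Delta$. The outcomes are treated as follows.

(A) Adopt the new tensions.

(B) At least one end of the link is not at the centre. Let $e$ be the rope at such an end. Adopt $s^+$ or $s^-$, reset $s_e$ to $s_{e'}$, and attach to the port of $e$ a passive anchor of tension $1$ that compensates for this reset.

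This is possible because, away from the centre, (4) depends only on the net outward tension at the port. The two choices $s^\pm$ produce anchors that point in opposite directions. If the port already has a passive anchor, make the choice that opposes it and delete both.

(C) The move is admissible. Make it, update the state by Lemma 9, and go to the next step.

All stated invariants are preserved. By Lemma 10, the phase ends with no active anchors.

**Lemma 15.** *The algorithm takes $O(k^rm^2\log(mU))$ time, and rounding its last configuration gives a minimizer of $f$.*

*Proof.* Outcomes (A) and (B) reduce the total tension of active anchors by at least $1$, so they occur $O(m)$ times per phase. Outcome (C) occurs $2R+2$ times per phase. Each port carries at most five ropes of $E_t$, so each application of Lemma 12 costs $O(k^rm)$. Tensions are doubled once per phase and otherwise change by $O(m)$ per phase, so they have $O(\log(mU))$ bits.

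At the end only passive anchors remain, with total tension at most $m$. By Lemma 8, the rounded labeling $x$ is within $2m$ of the minimum of $\sum_tf_t^\Delta$. Each difference $f_t^\Delta-f_t/\Delta$ lies in $(-1,3r^2]$. Hence

$$f(x)-\min f\le\Delta\, m\,(3r^2+3)<1.$$

Since $f$ is integer-valued, $x$ is a minimizer. $\square$

This completes the proof of Theorem 2.

## 6 Conclusions and future work

We showed that sums of $k$-submodular terms admit augmenting path algorithms and half-integral optimal flows, and that minimizing them reduces to bisubmodular minimization. The class that generalizes roof duality for two labels is thus a sufficient algorithmic tool for these relaxations with any number of labels.

The bound in Theorem 2 is quadratic, whereas sums of low-order submodular terms reduce to few maxflow computations [2]. We have not obtained such a reduction for $k\ge3$. The obstacle is that a port may cross the centre many times, and our algorithm processes every crossing.

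Theorem 3 assumes that each term is minimizable, so it does not address a single function given only by a value oracle [10]. It would also be interesting to extend the method to submodular terms on modular lattices and semilattices [8]. There the branching locus is larger than a point, and both ends of a taut link can lie on it.

## Appendix A: Proof of Lemma 12

A *signed rope* is a vector $\pm\mathbf 1_e$. We identify a vector in $\{-1,0,1\}^{E_t}$ with the set of signed ropes whose sum it is.

The slack $\eta_t(X)=\varphi_t(X)-s\cdot X$ is nonnegative and bisubmodular, and $\eta_t(\varnothing)=0$. Call $X$ *saturated* if $\eta_t(X)=0$. Saturated sets are closed under $\sqcap$ and $\sqcup$. If a signed rope $q$ lies in some saturated set, let $\operatorname{dep}(q)$ be the smallest such set. We need the following fact.

$(*)$ *If $W$ is saturated and contains neither $q$ nor $-q$, then no element of $\operatorname{dep}(q)$ has its negative in $W$.*

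Indeed, $W\sqcup\operatorname{dep}(q)$ is saturated and contains $q$, so it contains all of $\operatorname{dep}(q)$.

**Claim.** *Let $q_1,p_1,\ldots,q_\ell,p_\ell$ be signed ropes of term $t$ with $p_j\in\operatorname{dep}(q_j)\setminus\{q_j\}$. Put $W_0=\varnothing$ and $W_j=W_{j-1}\cup\operatorname{dep}(q_j)$. Suppose that $q_j,-q_j,p_j\notin W_{j-1}$ for all $j$. Then*

$$s+\varepsilon\sum_j(q_j-p_j)\in P(\varphi_t).$$

*This remains true after adding $\varepsilon q$, if $q$ lies in no saturated set and $-q\notin W_\ell$.*

*Proof.* By $(*)$ and induction, $W_j=W_{j-1}\sqcup\operatorname{dep}(q_j)$ is saturated, and $-p_j\notin W_{j-1}$. Each $W_i$ contains both $q_j$ and $p_j$ if $j\le i$, and none of $\pm q_j,\pm p_j$ if $j>i$. It contains neither $q$ nor $-q$. So the new slack vanishes on the chain $W_0,\ldots,W_\ell$.

Let $W_{j-1}\subseteq X\subseteq W_j$. The slack of $X$ can decrease only if $q_j\in X$ and $p_j\notin X$, and then it decreases by $\varepsilon$. Such a set was not saturated, so its slack stays nonnegative. For $X\supseteq W_\ell$, the slack decreases only if $q\in X$, and the same argument applies. Lemma 6 completes the proof. $\square$

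**The search** For a signed link rope $p=\pm\mathbf 1_e$, write $\bar p=\mp\mathbf 1_{e'}$, where $e'$ is the partner of $e$. We grow a set $Z$ of signed ropes. Initially $Z$ consists of the vectors $-\mathbf 1_e$ for all anchors $e$, and these are placed in a queue.

To process an element $q$ of the queue, stop if $q$ lies in no saturated set. Otherwise examine the elements $p\in\operatorname{dep}(q)$ in turn, skipping those that are already in $Z$.

- If $p$ is a signed wall, or $-p\in Z$, then stop.
- Otherwise $p$ is a signed link rope. Add $p$ and $\bar p$ to $Z$, record $q$ as their parent, and put $\bar p$ in the queue.

The set $Z$ never contains two opposite elements, and its link ropes are closed under $p\mapsto\bar p$.

Following parents from any examined element gives a path $q_1,p_1,q_2=\bar p_1,p_2,\ldots$, where $q_1$ comes from an anchor. The pairs $(q_j,p_j)$ that belong to one term satisfy the hypotheses of the Claim. To see this, note that $q_j$ entered $Z$ while an element of a different term was being processed. By then, all earlier $q$'s of the path in the term of $q_j$ had been fully processed. Their sets $\operatorname{dep}(\cdot)$ were therefore contained in $Z$, while $\pm q_j$ and $p_j$ were not in $Z$.

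Hence adding $\varepsilon q_j$ and subtracting $\varepsilon p_j$ along the whole path gives a valid vector. The first anchor loses tension $\varepsilon$. A link traversed from $p_j$ to $\bar p_j$ stays balanced.

**If the search stops** Suppose that it stops because $q$ lies in no saturated set, or because $p$ is a signed wall. Then the path gives (A). If it stops at a signed anchor $p$, then $p=+\mathbf 1_e$. This anchor also loses tension, and we again get (A).

The remaining case is a signed link rope $p$ with $-p\in Z$. The path ending at $p$ leaves this link unbalanced by $\varepsilon$. One of $-p$ and $\overline{-p}$ entered $Z$ as a member of some set $\operatorname{dep}(q')$. The path ending at that element leaves the same link unbalanced in the opposite direction. This gives (B).

**If the queue becomes empty** Let $v$ be the vector corresponding to $Z$. Its part in each term is a union of saturated sets with no opposite elements, and so it is saturated. Moreover, $v_e=-1$ on anchors, $v_e=0$ on walls, and $v_e+v_{e'}=0$ for partners.

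In each term choose a move $u$ that attains $\varphi_t(v)$. Then $\sigma(u)\ge v$, and within the term

$$g_t(u)=s\cdot v\le s\cdot\sigma(u)\le g_t(u).$$

So equality holds throughout, and $\sigma_e(u)=v_e$ whenever $s_e>0$. These moves together give (C).

If $r$ and the sizes $|E_t|$ are bounded, then the table of each $\varphi_t$ is computed in $O(k^r)$ time, and the search takes $O(m)$ time. $\square$

## Appendix B: Proof of Lemma 16

For each term and each parity, form $\varphi$ by (7) with $M=\infty$, using $g(u)=F_t(z+u)-F_t(z)$ and the link ropes and walls of that term and parity. Its finite values are integers. By (8), the tensions of the states at $z$ without anchors form a nonempty polyhedron in the nonnegative orthant. Let $s$ be a vertex of this polyhedron.

For each $\varphi$ choose a maximal chain $\varnothing=W_0\subset\ldots\subset W_\ell$ of saturated sets, in the terminology of Appendix A. Consider the system formed by the equations

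$$s\cdot(W_j-W_{j-1})=\varphi(W_j)-\varphi(W_{j-1})$$

for all these chains, and the equations $s_e-s_{e'}=0$ for all partners.

We claim that $s$ is its only solution. Let $d$ solve the homogeneous system. By maximality, a set that lies between consecutive members of a chain, or contains its last member, has positive slack unless it belongs to the chain. Lemma 6 then shows that $s\pm\delta d$ lies in the polyhedron for small $\delta>0$. Since $s$ is a vertex, $d=0$.

The right-hand sides of the system are integers. Each unknown occurs in at most two equations, with coefficient $\pm1$. As long as some equation contains exactly one undetermined unknown, it determines that unknown as an integer.

When this process ends, every equation that still has undetermined unknowns has at least two. By uniqueness of the solution, there are at least as many such equations as undetermined unknowns. So each of these equations has exactly two, each of these unknowns occurs twice, and the equations form disjoint cycles.

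Going around a cycle gives $s_e=\pm s_e+n$ for an integer $n$. Uniqueness forces the minus sign, so $2s_e$ is an integer. $\square$
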